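\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\centerline{\sc Controllability and uniqueness for degenerate stationary}

\vskip .1in

\centerline{\sc Kolmogorov equations: the sharp modulus of continuity}

\vspace*{0.4cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We prove that controllability implies uniqueness of a probability solution
to a degenerate stationary Kolmogorov equation if the drift has modulus of continuity
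$o(r\ln\ln(1/r))$. No bracket condition is imposed, and the transition probabilities may be
mutually singular at all times. The modulus is sharp: we construct a controllable equation
with a constant diffusion matrix and a drift of modulus $O(r\ln\ln(1/r))$ that has
infinitely many mutually singular probability solutions.

\vspace*{0.2cm}

\section{Introduction}

In this paper we determine how regular the drift of a degenerate stationary Kolmogorov equation
has to be for controllability to imply uniqueness of a probability solution.

Consider the operator
$$
Lf={\rm trace}(AD^2f)+\langle b,\nabla f\rangle,\qquad A=\Sigma\Sigma^t,
$$
where $b$ is a continuous vector field on $\R^d$ and $\Sigma$ is a continuous $d\times d_1$ matrix
with columns $\sigma_1,\ldots,\sigma_{d_1}$. The rank of $\Sigma$ is arbitrary. We call a Borel probability
measure $\mu$ a probability solution of the equation
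\begin{equation}\label{eq}
L^*\mu=0
\end{equation}
if $\int Lf\,d\mu=0$ for all $f\in C_0^\infty(\R^d)$. The corresponding stochastic equation is
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt2\,\Sigma(X_t)\,dW_t .
\end{equation}
Its invariant measures solve (\ref{eq}). The converse requires a restriction at infinity,
without which uniqueness fails even for $A=I$ and smooth $b$ (see \cite[Chapter 4]{BKRS}).

For a degenerate matrix $A$ there are two main approaches to uniqueness.
The first one compares two solutions of (\ref{sde}) driven by the same noise. It involves the function
$$
q(x,y)=\langle x-y,b(x)-b(y)\rangle+\|\Sigma(x)-\Sigma(y)\|^2,
$$
where $\|\cdot\|$ is the Hilbert--Schmidt norm. Bogachev, Shaposhnikov and Shatilovich \cite{BSS},
whose paper is our starting point, carried out this doubling of variables for equation (\ref{eq}) itself.
They obtained uniqueness with neither smoothness nor H\"ormander's condition, for Borel coefficients.
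In return they need a strict inequality, such as $q(x,y)<0$, for every pair $x\ne y$. A drift with two
potential wells and additive noise already violates their inequalities.

The second approach uses the control system
\begin{equation}\label{cs}
\dot x=b_0(x)+\Sigma(x)u(t),\qquad b_0=b-\sum_k D\sigma_k\,\sigma_k .
\end{equation}
Let $R(x)$ be the set of points that can be reached from $x$ in some finite time with an integrable control $u$.
For smooth coefficients satisfying H\"ormander's condition, Kliemann \cite{Kl} and Arnold and Kliemann \cite{AK}
described the invariant measures in terms of the sets $R(x)$. Shirikyan \cite{Sh} replaced the bracket condition
by controllability that is stable under perturbations, called solid controllability. Mertz, Nersesyan and Rissel \cite{MNR}
extended his method to systems that are infinitely differentiable only near one point.
No contraction is needed in these results. Smoothness is used, through hypoellipticity or Sard's theorem,
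to find a common absolutely continuous component of the transition probabilities.

It is natural to ask whether one can dispense with both contraction and smoothness. A plausible guess is
that exact controllability gives uniqueness whenever (\ref{sde}) and (\ref{cs}) are well-posed,
for instance under Osgood's condition on $b$. We show that this guess is false, and that the borderline is the modulus of continuity
$$
r\ln\ln\frac1r .
$$
If the modulus of $b$ is of smaller order, it suffices for uniqueness that any two sets $R(x)$ and $R(y)$
overlap in a set of positive Lebesgue measure. If the modulus is of this order, there can be
infinitely many ergodic solutions, even for $L=\partial_{x_1}^2+\langle b,\nabla\rangle$.
In the range where we prove uniqueness, the transition probabilities from arbitrarily close points can be
mutually singular at all times. So the theorems of Doob and Harris do not apply.

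Let us explain informally where the iterated logarithm comes from. Suppose that at distances larger than $\eps$
the drift behaves like a Lipschitz field with constant $K$. By a topological argument, controllability lets us
bring two trajectories to a distance of about $\eps$ in bounded time, with probability at least $e^{-CK}$.
If they are then driven by the same noise, they stay close for a time of order $K^{-1}\ln(1/\eps)$.
Hence they can be kept close most of the time if $e^{CK}\ll K^{-1}\ln(1/\eps)$, and this holds when $K=o(\ln\ln(1/\eps))$.

Several ingredients have precedents. A similar balance between the probability and the duration of an agreement
underlies uniqueness criteria for chains with infinite memory \cite{Be}, \cite{JOP}.
Metrics that approach the discrete metric were used to separate supports of invariant measures by Hairer and Mattingly \cite{HM}.
Logarithmic functions of the distance appear in \cite{CD} and in \cite[Theorem 2.5]{BSS}.
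The passage from controllability to solid controllability follows the maximal rank argument of Sussmann \cite{Su},
with the rank replaced by images of cubes under H\"older maps in the sense of Z\"ust \cite{Zu}.

We state the results and illustrate them in Section 2, and prove them in Section 3.

\section{Main results}

We write $|E|$ for the Lebesgue measure of a set $E$ and put
$$
\ell(r)=\ln\ln(e^e+1/r),\qquad r>0 .
$$
The function $\ell\ge1$ decreases, while $r\ell(r)$ and $r\ell(r)^2$ increase. Our basic assumption is local.

\smallskip
{\bf (H1)} $\Sigma\in C^{1,1}_{loc}$, and uniformly on every ball
$$
|b(x)-b(y)|=o\bigl(r\ell(r)\bigr)\quad\hbox{as } r=|x-y|\to0 .
$$

To describe the admissible behavior at infinity, fix a Borel function $\Lambda\ge0$ such that
\begin{equation}\label{Lam}
q(x,y)\le\bigl(\Lambda(x)+\Lambda(y)\bigr)|x-y|^2\,\ell(|x-y|)^2,\qquad 0<|x-y|\le1 .
\end{equation}
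Under (H1) a locally bounded function with this property always exists.
Let $\mathcal M$ be the set of probability solutions of (\ref{eq}) that integrate the function
$$
\Theta(x)=\frac{\|\Sigma(x)\|^2+|\langle b(x),x\rangle|}{1+|x|^2}+\Lambda(x).
$$
This is an integrability condition of the same type as in \cite[Theorem 2.5]{BSS}.

The following two theorems are the main result of the paper.

\begin{theorem}\label{th1}
Assume {\rm (H1)}.

{\rm(i)} If $|R(x)\cap R(y)|>0$ for all $x,y\in\R^d$, then $\mathcal M$ contains at most one measure.
In particular, this is so if system {\rm(\ref{cs})} can be steered from every point to every point of a fixed nonempty open set.

{\rm(ii)} If $|R(x)|>0$ for all $x$, then any two mutually singular measures in $\mathcal M$ have disjoint supports.
\end{theorem}

\begin{theorem}\label{th2}
There is an operator $L=\partial_{x_1}^2+\langle b,\nabla\rangle$ on $\R^5$ with the following properties.

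{\rm(i)} $|b(x)|\le C(1+|x|)$, and for $r=|x-y|\le1$
$$
|b(x)-b(y)|\le C(1+|x|)\,r\ell(r).
$$

{\rm(ii)} All the sets $R(x)$, $x\in\R^5$, contain one and the same nonempty open set.

{\rm(iii)} Equation {\rm(\ref{eq})} has infinitely many mutually singular probability solutions with finite second moments.
\end{theorem}

Here one can take $\Lambda(x)=C(1+|x|)$, so all these solutions belong to $\mathcal M$.
Thus $o$ cannot be replaced by $O$ in (H1).

\begin{example}\rm
Let $L=\partial_{x_1}^2+\langle b,\nabla\rangle$ on $\R^2$, where $b=(b^1,b^2)$ satisfies (H1), and suppose that for every $x_2$ the
function $b^2(\cdot,x_2)$ takes values of both signs. Then $\mathcal M$ contains at most one measure.

Indeed, in (\ref{cs}) the coordinate $x_1$ can follow any absolutely continuous path. Switching it quickly between
suitable values, we can move $x_2$ as far as we wish in either direction. To reach a point $x^*$, take a trajectory on which
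$x_2$ passes from $x_2^*-1$ to $x_2^*+1$, interrupt it at a time $t$, and move $x_1$ linearly to $x_1^*$ during a fixed short time.
By the intermediate value theorem, some $t$ gives the endpoint $x^*$.

The drift may be nowhere differentiable. For instance, the nowhere differentiable function $\sum_k2^{-n_k}\cos(2^{n_k}t)$
has modulus $o(r\ell(r))$ if $n_k$ grows fast enough.
\end{example}

\begin{example}\label{exsing}\rm
A variant of the operator from Theorem \ref{th2} satisfies all the hypotheses of Theorem \ref{th1}(i) and has exactly one solution in $\mathcal M$.
Nevertheless, there are arbitrarily close points from which the solutions of (\ref{sde}) have mutually singular
distributions at every time $t$. This is verified at the end of Section~3.
\end{example}

In the presence of a Lyapunov function we obtain all probability solutions, and a necessary and sufficient condition for uniqueness.
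This extends the description given in \cite{Kl} and \cite{AK} for the hypoelliptic case.
We call a nonempty closed set $F$ invariant if $R(x)\subset F$ for all $x\in F$, and minimal if in addition it has no smaller invariant subset.

\begin{corollary}\label{cor}
Assume {\rm(H1)} and let $|R(x)|>0$ for all $x$. Suppose that $V\in C^2(\R^d)$ satisfies
$V\to+\infty$ and $LV\to-\infty$ as $|x|\to\infty$, and that $\Theta\le C(1+|LV|)$.
Then there are finitely many minimal sets $F_1,\ldots,F_N$, $N\ge1$.
Each $F_i$ is the support of exactly one probability solution $\mu_i$, and the probability solutions of {\rm(\ref{eq})}
are the convex combinations of $\mu_1,\ldots,\mu_N$. A probability solution is unique if and only if
$R(x)\cap R(y)\ne\emptyset$ for all $x,y$.
\end{corollary}

If the noise alone connects all points, then $\Sigma$ need not be Lipschitz, and a weaker one-sided
condition on the drift is enough.

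\smallskip
{\bf (H2)} The field $b$ is continuous, and uniformly on every ball, as $r=|x-y|\to0$,
$$
\|\Sigma(x)-\Sigma(y)\|=o\bigl(r\ell(r)\bigr),\qquad
\langle b(x)-b(y),x-y\rangle^+=o\bigl(r^2\ell(r)^2\bigr).
$$
When working under (H2) we put $b_0=0$ in (\ref{cs}), so that $R(x)$ refers to the system $\dot x=\Sigma(x)u$.
The class $\mathcal M$ is defined as before.

\begin{theorem}\label{th3}
Assume {\rm(H2)}. If any two points of $\R^d$ can be joined by a trajectory of the system $\dot x=\Sigma(x)u$,
then $\mathcal M$ contains at most one measure.
\end{theorem}

\begin{example}\rm
Let $d=3$, $\sigma_1=(1,0,0)$ and $\sigma_2=(0,1,g(x_1))$, where $g$ is any nonconstant function with modulus $o(r\ell(r))$.
If $g(s)\ne g(s')$, the vectors $(1,g(s))$ and $(1,g(s'))$ span the plane, so any two points can be joined.
Hence $\mathcal M$ contains at most one measure whenever $b$ is the sum of a locally Lipschitz field and a continuous field $b'$ with
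$\langle b'(x)-b'(y),x-y\rangle\le0$. The matrix $A$ is degenerate everywhere, and the bracket $[\sigma_1,\sigma_2]$ may exist nowhere.
\end{example}

Example 1.1 of \cite{BSS}, with $A=|x|^2I$, shows that uniqueness can be lost if a single point is cut off from the others.
We do not know whether the moduli in (H2) are sharp. Our theorems do not contain those of \cite{BSS},
which allow discontinuous coefficients and systems that are not controllable.

Theorems \ref{th1} and \ref{th3} rest on the next assertion, which is a substitute for Doeblin's condition at a finite resolution $\eps$.
Let $P_t(x,\cdot)$ be the transition kernels of (\ref{sde}), the process being killed at explosion.
Let $E^r$ be the closed $r$-neighborhood of a set $E$.

\begin{theorem}\label{key}
Assume {\rm(H1)} or {\rm(H2)} and let $|R(x)|>0$ for all $x$. For every $z\in\R^d$ there exist a neighborhood $U$ of $z$,
a ball $B$ and a number $T$ with the following property. For $\eps=1/N$, where $N$ is any sufficiently large integer, there are
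a number $M_\eps\ge1$ and a finite convex combination $\Pi_\eps$ of the kernels $P_t$, $t\le T$, such that
$$
\Pi_\eps\bigl(x,E^{M_\eps\eps}\bigr)\ge\frac1{M_\eps}
$$
for all $x\in U$ and all Borel sets $E\subset B$ with $|E|\ge|B|/3$. Moreover, $\ln M_\eps=o(\ell(\eps))$ as $\eps\to0$.
\end{theorem}

\section{Proofs of the main results}

Until the proof of Theorem \ref{th2} we assume (H1) or (H2).
If a mapping $F$ on a convex set satisfies $|F(x)-F(y)|\le Kr$ whenever $|x-y|\le r$, then, cutting a segment into
pieces of length at most $r$, we get
\begin{equation}\label{cut}
|F(x)-F(y)|\le K(|x-y|+r)\quad\hbox{for all }x,y .
\end{equation}
The same argument applies to upper bounds for $\langle F(x)-F(y),x-y\rangle/|x-y|$.

It is convenient to make the speed of time a part of the control. Let $\mathcal C$ be the cone of all
$a=(v,u)\in L^1([0,1],\R\times\R^{d_1})$ with $v\ge0$, and consider the equation
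\begin{equation}\label{ode}
x_s=x+\int_0^s\bigl(v(t)b_0(x_t)+\Sigma(x_t)u(t)\bigr)\,dt,\qquad 0\le s\le1 .
\end{equation}
Suppose that $x_s$ solves (\ref{ode}), that a continuous curve $y_s$ satisfies it up to an additive error of size at most $r\le1$, and that both stay in a ball.
Gronwall's inequality and (\ref{cut}) with $K=C\ell(r)$ give
\begin{equation}\label{stab}
\sup_s|x_s-y_s|\le re^{C\ell(r)},
\end{equation}
where $C$ depends on the ball and on a bound for $\|a\|_{L^1}$. The right side is $O(r^\alpha)$ for every $\alpha<1$.

We call a mapping almost Lipschitz if it is locally H\"older of every order $\alpha<1$. By (\ref{stab}), the endpoint $h_a(x)=x_1$ is well defined
on an open subset of $\mathcal C\times\R^d$ and is almost Lipschitz there. Reversing time, we see that each $h_a$ is a homeomorphism
between open sets with an almost Lipschitz inverse.

A control is called simple if it is a step function and $v>0$.
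Simple controls are dense in $\mathcal C$, and for them $h_a(x)\in R(x)$ by a change of time. Therefore
$$
R(x)\subset\{h_a(x)\colon a\in\mathcal C\}\subset\overline{R(x)} .
$$
A simple family at $z$ is an affine mapping $\theta\mapsto a_\theta=(v_\theta,u_\theta)$ from $[0,1]^d$ to the set of simple controls
with a common partition, such that all the points $h_{a_\theta}(z)$ are defined.

\begin{lemma}\label{deg}
Let $|R(x)|>0$ for all $x$. For every $z$ there exist a simple family at $z$, a ball $B$ and $\delta\in(0,1)$ such that
the image of every continuous mapping $\Phi\colon[0,1]^d\to\R^d$ with $\sup_\theta|\Phi(\theta)-h_{a_\theta}(z)|\le2\delta$ contains $B$.
\end{lemma}

\begin{proof}
We first recall how to define the current $\psi_\#Q$, where $Q$ is an oriented closed box of dimension $k\le d$ and
$\psi\colon Q\to\R^d$ is almost Lipschitz (compare \cite{Zu}). Fix $\alpha\in(d/(d+1),1)$.
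Extend $\psi$ to $\R^k$ by the nearest point projection onto $Q$, and let $\psi_t$ be its mollification at scale $t\le1$.
The first derivatives of $(t,\theta)\mapsto\psi_t(\theta)$ are $O(t^{\alpha-1})$. By the homotopy formula, for $s<t$
the flat distance between $(\psi_s)_\#Q$ and $(\psi_t)_\#Q$ is at most $C\int_0^tr^{(k+1)(\alpha-1)}dr$.
Hence these currents converge to a flat chain $\psi_\#Q$, uniformly over bounded sets of $C^\alpha$.
It follows that $\psi_\#Q$ is continuous with respect to uniform convergence of $\psi$ with bounded $C^\alpha$ norms.

By smooth approximation, $\psi_\#$ is additive under subdivision of boxes and commutes with the boundary operator.
In the same way, $\supp\psi_\#Q\subset\psi(Q)$, and $(h\circ\psi)_\#Q=h_\#\psi_\#Q$ for smooth $h$.
If $k=d$, then outside $\psi(\partial Q)$ the current $\psi_\#Q$ has density $\deg(\psi,Q,\cdot)$.
Finally, let $Q$ be a finite union of boxes of a grid, and let $h$ be a homeomorphism of a neighborhood of $\psi(Q)$ onto an open set,
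with $h$ and $h^{-1}$ almost Lipschitz. Then
\begin{equation}\label{spt}
\supp\,(h\circ\psi)_\#Q=h(\supp\psi_\#Q).
\end{equation}
The inclusion $\subset$ follows by mollifying $h$. Applying it to $h^{-1}$ and $h\circ\psi$ gives the opposite one.

By a $k$-cell we mean a mapping $\psi(\theta)=h_{a_\theta}(z)$ defined on a whole $k$-dimensional box $Q$, where
$\theta\mapsto a_\theta\in\mathcal C$ is affine. Let $k\le d$ be the largest number for which some $k$-cell has $\psi_\#Q\ne0$, and fix such a cell.
The number $k$ exists, since a $0$-cell gives a Dirac measure. There is a point
$$
x_0\in\supp\psi_\#Q\setminus\psi(\partial Q).
$$
This is clear for $k=0$. For $k\ge1$ the set $\psi(\partial Q)$ has Hausdorff dimension at most $k-1$,
while the support of a nonzero flat $k$-chain has positive $k$-dimensional Hausdorff measure \cite[4.1.20]{Fe}.

Suppose that $k<d$. We show that $|R(x_0)|=0$. Let $a\in\mathcal C$ be such that $h_a(x_0)$ is defined.
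Subdivide $Q$ into small closed boxes, and let $Q'$ be the union of those whose images contain $x_0$.
If the subdivision is fine enough, then $h_{a'}$ is defined near $\psi(Q')$ for all $a'\in\mathcal C$ close to $a$.
The images of the discarded boxes miss $x_0$, and so
$$
x_0\in\supp\psi_\#Q'\setminus\psi(\partial Q').
$$
Put $S_{a'}=(h_{a'}\circ\psi)_\#Q'$. By (\ref{spt}) we have $h_{a'}(x_0)\in\supp S_{a'}$. Consider the mapping
$$
H(s,\theta)=h_{(1-s)a+sa'}(\psi(\theta)),\qquad (s,\theta)\in[0,1]\times Q' .
$$
The concatenation of two controls, rescaled to $[0,1]$, depends linearly on the pair. So $H$ is a $(k+1)$-cell on each
of the boxes forming $[0,1]\times Q'$. By the maximality of $k$ we have $H_\#([0,1]\times Q')=0$. Taking the boundary, we obtain
$$
S_{a'}-S_a=H_\#([0,1]\times\partial Q').
$$
Since $h_a$ is injective, $h_a(x_0)\notin h_a(\psi(\partial Q'))$. By continuity, $h_{a'}(x_0)\notin H([0,1]\times\partial Q')$ for
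$a'$ close to $a$. For such $a'$ it follows that
$$
h_{a'}(x_0)\in\supp S_a\subset h_a(\psi(Q')).
$$
The last set has Hausdorff dimension at most $k<d$. Thus $a'\mapsto h_{a'}(x_0)$ maps a neighborhood of each point of its
domain into a set of measure zero. Since $\mathcal C$ is separable, $|R(x_0)|=0$, contrary to the hypothesis.

Therefore $k=d$, and $\deg(\psi,Q,x_0)\ne0$. We may assume that $Q=[0,1]^d$. By the stability of the degree,
all continuous mappings uniformly close to $\psi$ cover a fixed ball centered at $x_0$.
It remains to replace $a_\theta$ by its averages over the intervals of a fine partition and to add a small positive constant to $v_\theta$.
This gives a simple family that is as close as we wish to the original one in $L^1$, uniformly in $\theta$.
\end{proof}

We now perturb a simple family at $z$ by noise. Let $x^\theta_s$ be its trajectories, and choose a ball $B_*$ containing their $2$-neighborhood.
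Multiply $\Sigma$ and $b$ by a function of class $C_0^\infty$ that takes values in $[0,1]$ and equals $1$ on $B_*$.
Up to the end of the proof of Theorem \ref{key}, the letters $\Sigma$, $b$, $b_0$ refer to these truncated coefficients,
while $P_t$ refers to the original ones. For $x\in\R^d$ consider the equations
\begin{equation}\label{fam}
dX^\theta_s=\bigl(\tau v_\theta b(X^\theta_s)+\Sigma(X^\theta_s)u_\theta\bigr)\,ds
+\sqrt{2\tau v_\theta}\,\Sigma(X^\theta_s)\,dW_s,\qquad X_0^\theta=x,
\end{equation}
on $[0,1]$, all with the same Wiener process $W$. Under (H1) we take $\tau=1$. Under (H2), $\tau\in(0,1]$ is a parameter.
The constants below do not depend on $x$, $\theta$ or $\tau$.

By (\ref{cut}) there is a function $K(r)$ such that $1\le K\le C\ell$, that $K(r)\to\infty$ and $K(r)=o(\ell(r))$ as $r\to0$,
and that the following holds for all $x,y,r$. Under (H1),
$$
\|\Sigma(x)-\Sigma(y)\|\le C|x-y|,\qquad |b(x)-b(y)|\le K(r)(|x-y|+r).
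$$
Under (H2),
\begin{gather*}
\|\Sigma(x)-\Sigma(y)\|\le K(r)(|x-y|+r),\\
\langle b(x)-b(y),x-y\rangle\le K(r)^2(|x-y|+r)^2 .
\end{gather*}
Let $|\theta-\theta'|\le r$ and $p\ge2$. The functions $v_\theta$, $\sqrt{v_\theta}$, $u_\theta$ are bounded and Lipschitz in $\theta$.
It\^o's formula for $(|X^\theta_s-X^{\theta'}_s|^2+r^2)^{p/2}$ and Gronwall's inequality yield
\begin{equation}\label{mom}
\sup_{s\le 1}\|X_s^\theta-X_s^{\theta'}\|_{L^p}\le
\begin{cases}
r\exp\bigl(C_pK(r)\bigr)&\hbox{under (H1)},\\
r\exp\bigl(C_pK(r)+C_p\tau K(r)^2\bigr)&\hbox{under (H2)}.
\end{cases}
\end{equation}
Since $re^{C\ell(r)^2}\to0$ as $r\to0$, the same computation gives pathwise uniqueness for (\ref{fam}),
and for (\ref{sde}) up to explosion. The coefficients are continuous, so both equations have strong solutions,
unique also in law (see \cite[Chapter IV]{IW}).

\begin{lemma}\label{track}
For every simple family at $z$ and every $\delta\in(0,1)$ there exist a neighborhood $U$ of $z$ and numbers $p_0,\tau_0>0$ such that the event
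$$
\Omega_0=\Bigl\{\sup_{s\le1}|X^\theta_s-x^\theta_s|\le\delta\ \hbox{ for all }\theta\in[0,1]^d\cap\mathbb Q^d\Bigr\}
$$
has probability at least $p_0$ for every $x\in U$, provided that $\tau\le\tau_0$ in case {\rm(H2)}.
\end{lemma}

\begin{proof}
In view of (\ref{stab}), it is enough to find an event of probability at least $p_0$ on which all $X^\theta$ with rational $\theta$
satisfy (\ref{ode}), with $a=a_\theta$, up to a prescribed small error.

Under (H2) the error is at most $C\tau+\sqrt\tau\sup_s|I^\theta_s|$, where $I_s^\theta=\int_0^s\sqrt{2v_\theta}\,\Sigma(X^\theta)\,dW$.
For $r=|\theta-\theta'|$, the Burkholder inequality and (\ref{mom}) give
$$
\bigl\|\sup_s|I^\theta_s-I^{\theta'}_s|\bigr\|_{L^p}\le C_p\,r\ell(r)e^{C_p\ell(r)^2}\le C_p'\,r^{1/2}.
$$
Kolmogorov's criterion with $p>2d$ shows that $\E\sup_{\theta,s}|I_s^\theta|\le C$, the supremum being over rational $\theta$.
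So with probability at least $1/2$ all the errors are at most $C\sqrt\tau$.

Under (H1) we use an a priori estimate from the theory of rough paths, in the manner of Davie \cite{Da}.
Write $W_{st}=W_t-W_s$ and $\mathbb W_{st}=\int_s^tW_{sr}\otimes\circ\,dW_r$. For every $\gamma\in(0,1)$ the event
$$
\Omega_\gamma=\bigl\{|W_{st}|\le\gamma|t-s|^{2/5},\ |\mathbb W_{st}|\le\gamma|t-s|^{4/5}\ \hbox{ for }0\le s<t\le1\bigr\}
$$
has positive probability. This is the support theorem for the Brownian rough path (see \cite[Section 9.3]{FH}).

Fix $\theta$ and an interval on which the controls are constant. Put $X=X^\theta$, $S=\sqrt{2v_\theta}\,\Sigma$, and let
$\Gamma\mathbb W=2v_\theta\sum_{j,k}D\sigma_k\,\sigma_j\mathbb W^{jk}$. The error in (\ref{ode}) accumulated over $[s,t]$ is
$$
J_{st}=\int_s^tS(X)\,dW+v_\theta\int_s^t\sum_k(D\sigma_k\,\sigma_k)(X)\,dr .
$$
It is the limit in probability of the Riemann sums of
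$$
\Xi_{st}=S(X_s)W_{st}+\Gamma(X_s)\mathbb W_{st},
$$
because the matrices $\mathbb W_{st}-\frac12(t-s)I$ are martingale differences of variance $O(|t-s|^2)$.

Let $Y_{st}=X_t-X_s-S(X_s)W_{st}$ and $\mathcal N=\sup|Y_{st}|/|t-s|^{4/5}$. We have $\|Y_{st}\|_{L^p}\le C_p|t-s|$ for all $p$, and
$$
Y_{st}=Y_{sr}+Y_{rt}+(S(X_r)-S(X_s))W_{rt},\qquad s<r<t .
$$
Dyadic chaining, as in the proof of \cite[Theorem 3.1]{FH}, shows that $\mathcal N<\infty$ almost surely. Next,
\begin{multline*}
\Xi_{sr}+\Xi_{rt}-\Xi_{st}=\bigl[S(X_r)-S(X_s)-DS(X_s)\bigl(S(X_s)W_{sr}\bigr)\bigr]W_{rt}\\
+\bigl[\Gamma(X_r)-\Gamma(X_s)\bigr]\mathbb W_{rt}.
\end{multline*}
Comparing $S(X_r)$ with $S(X_s+S(X_s)W_{sr})$, we bound the first bracket by $C(|Y_{sr}|+|W_{sr}|^2)$.
The second one is at most $C(|Y_{sr}|+|W_{sr}|)$. So on $\Omega_\gamma$ the whole expression is at most $C\gamma(1+\mathcal N)|t-s|^{6/5}$.
Since $6/5>1$, summing this bound over successive dyadic refinements of $[s,t]$ gives
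$$
|J_{st}-\Xi_{st}|\le C\gamma(1+\mathcal N)|t-s|^{6/5}
$$
almost surely on $\Omega_\gamma$, first for rational $s,t$ and then, by continuity, for all $s,t$.
As $|X_t-X_s-J_{st}|\le C|t-s|$, it follows that $\mathcal N\le C+C\gamma(1+\mathcal N)$.
For small $\gamma$ we conclude that $\mathcal N\le C'$, and then $|J_{st}|\le C''\gamma$.
There are finitely many intervals and countably many rational $\theta$, so $\Omega_\gamma$ with small $\gamma$ is the required event, up to a null set.
\end{proof}

By Girsanov's theorem, $W_s+\int_0^su_\theta(2\tau v_\theta)^{-1/2}dt$ is a Wiener process under an equivalent measure $\widetilde\PP$,
and $\widetilde\E(d\PP/d\widetilde\PP)^2\le e^{C/\tau}$. Under $\widetilde\PP$, until it leaves $B_*$, the process $X^\theta$ is the solution of (\ref{sde}) with
a deterministic change of time. On $\Omega_0$ it does not leave $B_*$. Hence by the Cauchy inequality, for rational $\theta$ and every Borel set $E$,
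\begin{equation}\label{gir}
\PP\bigl(\Omega_0\cap\{X_1^\theta\in E\}\bigr)^2\le e^{C/\tau}P_{t(\theta)}(x,E),\qquad t(\theta)=\tau\int_0^1v_\theta\,ds .
\end{equation}

\begin{proof}[Proof of Theorem \ref{key}]
Take the family, $B$ and $\delta$ from Lemma \ref{deg}, and then $U$, $p_0$, $\tau_0$ from Lemma \ref{track}.
Put $T=\max_\theta\int_0^1v_\theta\,ds$ and $K=K(\eps)$. Under (H2) choose $\tau=1/K$, which is less than $\tau_0$ for small $\eps$.
In both cases $1/\tau\le K$, and for $r=\eps$ the right side of (\ref{mom}) is at most $\eps e^{2C_pK}$.

Take the standard triangulation of $[0,1]^d$ into $d!\,\eps^{-d}$ simplices $\Delta$ with vertices in the grid $\eps\mathbb Z^d$,
and pick a vertex $\theta_\Delta$ of each simplex. Let $\Pi_\eps$ be the arithmetic mean of the kernels $P_{t(\theta_\Delta)}$.
Fix $x\in U$. Let $\Phi$ be the random mapping that equals $X_1^\theta$ at the grid points and is affine on each simplex.
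By (\ref{mom}), the diameter $D_\Delta$ of $\Phi(\Delta)$ satisfies
$$
\E D_\Delta^{d+1}\le\eps^{d+1}e^{C_1K}.
$$
If $\eps$ is small, then on $\Omega_0$ we have $|\Phi(\theta)-h_{a_\theta}(z)|\le2\delta$ for all $\theta$.
So on $\Omega_0$ the sets $\Phi(\Delta)$ cover $B$, and hence $E$.

Let $M>0$. We have $|\Phi(\Delta)|\le D_\Delta^d$. If $D_\Delta>M\eps$, this is at most $D_\Delta^{d+1}/(M\eps)$.
If $D_\Delta\le M\eps$ and $\Phi(\Delta)$ meets $E$, then $X_1^{\theta_\Delta}\in E^{M\eps}$. Therefore, on $\Omega_0$,
$$
|E|\le\sum_\Delta\frac{D_\Delta^{d+1}}{M\eps}+(M\eps)^d\sum_\Delta I_{E^{M\eps}}\bigl(X_1^{\theta_\Delta}\bigr).
$$
Let $\bar p$ be the arithmetic mean of the numbers $\PP(\Omega_0\cap\{X_1^{\theta_\Delta}\in E^{M\eps}\})$. Integration over $\Omega_0$ gives
$$
\frac{p_0|B|}{3}\le\frac{d!\,e^{C_1K}}{M}+d!\,M^d\,\bar p .
$$
All powers of $\eps$ have cancelled. With $M=6\,d!\,e^{C_1K}/(p_0|B|)$ we obtain $\bar p\ge e^{-C_2K}$.
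By (\ref{gir}) and Jensen's inequality,
$$
\Pi_\eps(x,E^{M\eps})\ge e^{-CK}\bar p^{\,2}\ge e^{-C_3K}.
$$
It remains to take $M_\eps=\max\{M,e^{C_3K}\}$ and to recall that $K=o(\ell(\eps))$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th3}]
We return to the original coefficients and prove both assertions of Theorem \ref{th1} under either of the assumptions (H1), (H2).
This includes Theorem \ref{th3}.

{\it Step 1: invariance.} Let $\mu\in\mathcal M$. The first term of $\Theta$ is $\mu$-integrable. By the superposition principle
\cite[Theorem 1.1]{BRS}, on every finite time interval the martingale problem for $L$ then has a solution with continuous paths in $\R^d$
all of whose one-dimensional distributions equal $\mu$. By uniqueness in law, $\mu P_t=\mu$.
Conversely, every probability measure invariant for $P_t$ solves (\ref{eq}), by It\^o's formula.

If $\mu$ and $\nu$ are invariant, then $(\mu-\nu)^+\le(\mu-\nu)^+P_t$. Since $P_t$ does not increase the total mass, equality holds.
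Thus the measures $(\mu-\nu)^\pm$ and $\mu\wedge\nu$ are invariant.

The support of $\mu\in\mathcal M$ is an invariant set. Indeed, let $z\in\supp\mu$ and let $a$ be a simple control with $h_a(z)$ defined.
Apply Lemma \ref{track} and (\ref{gir}) to the constant family $a_\theta=a$ and the closed ball $E$ of radius $\delta$ centered at $h_a(z)$.
For some $t$ we get $\mu(E)\ge\int_UP_t(x,E)\,\mu(dx)>0$. Hence $h_a(z)\in\supp\mu$, and by density $R(z)\subset\supp\mu$.

{\it Step 2: a metric adapted to the scale $\eps$.} Suppose that $\mu,\nu\in\mathcal M$ are mutually singular and that $z$ belongs to both supports.
Apply Theorem \ref{key} at $z$. Put $n=\frac12\ln(1/\eps)$. Since $\ell(\eps)=\ln n+O(1)$, we have
\begin{equation}\label{small}
M_\eps\,\ell(\eps)^2/n\to0\quad\hbox{as }\eps\to0 .
\end{equation}
Consider the metric and the set
$$
c(x,y)=\min\Bigl\{1,\frac1n\ln\Bigl(1+\frac{|x-y|}{\eps}\Bigr)\Bigr\},\qquad D=\{(x,y)\colon|x-y|<\sqrt\eps\}.
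$$
Outside $D$ we have $c=1$. By the Kantorovich duality \cite[Theorem 5.10]{Vi}, there exist a probability measure $\pi$ with projections $\mu,\nu$
and a function $\varphi\colon\R^d\to[0,1]$ such that
$$
|\varphi(x)-\varphi(y)|\le c(x,y),\qquad \int\varphi\,d(\mu-\nu)=\int c\,d\pi .
$$
Since $\mu$ and $\nu$ are invariant for $\Pi_\eps$,
\begin{equation}\label{zero}
\int\bigl[\Pi_\eps\varphi(x)-\Pi_\eps\varphi(y)-c(x,y)\bigr]\,\pi(dx\,dy)=0 .
\end{equation}
The measure $\pi$ depends on $\eps$. However, $\pi(D)\to0$ as $\eps\to0$, because up to an arbitrarily small mass
$\mu$ and $\nu$ are concentrated on two disjoint compact sets.

{\it Step 3: close pairs.} Here we double the variables. Let $X$ and $Y$ solve (\ref{sde}) with the same Wiener process, where
$(X_0,Y_0)$ has distribution $\pi$. Then $X_t$ and $Y_t$ have distributions $\mu$ and $\nu$.
Let $\mathbb L$ be the generator of the pair. Write $r=|x-y|$ and
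$$
G(x,y)=\tfrac12\ln(1+r^2/\eps^2).
$$
We have $\mathbb L(r^2/2)=q$, and $G$ is a concave function of $r^2/2$. By (\ref{Lam}) and the monotonicity of $\ell(r)$ and $r\ell(r)$,
$$
\mathbb LG\le\frac{q(x,y)}{\eps^2+r^2}\le\bigl(\Lambda(x)+\Lambda(y)\bigr)\ell(\eps)^2,\qquad r\le1 .
$$
For $t\le T$ let $t'$ be the minimum of $t$ and the first time when $|X-Y|\ge1$. It\^o's formula, localization and Fatou's lemma give
$$
\E\,I_D(X_0,Y_0)G(X_{t'},Y_{t'})\le\int_DG\,d\pi+T\ell(\eps)^2\int\Lambda\,d(\mu+\nu).
$$
Note that $G\le\ln(1+r/\eps)\le G+1$. Hence $G\le nc+1$ on $D$. Also $nc(X_t,Y_t)\le G(X_{t'},Y_{t'})+1$, since $G\ge 2n$ for $r\ge1$. It follows that
$$
\int_D\bigl[P_t\varphi(x)-P_t\varphi(y)\bigr]d\pi\le\E\,I_D(X_0,Y_0)c(X_t,Y_t)\le\int_Dc\,d\pi+\frac{C\ell(\eps)^2}{n}.
$$
So the contribution of $D$ to (\ref{zero}) is at most $C\ell(\eps)^2/n$.

{\it Step 4: distant pairs.} By (\ref{small}), for small $\eps$ the function $\varphi$ changes by at most
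$n^{-1}\ln(1+M_\eps)\le1/4$ over a distance $M_\eps\eps$.
One of the sets $B\cap\{\varphi\le1/2\}$ and $B\cap\{\varphi\ge1/2\}$ has measure at least $|B|/2$. Call it $E$.
In the first case $\varphi\le3/4$ on $E^{M_\eps\eps}$, so Theorem \ref{key} gives $\Pi_\eps\varphi\le1-1/(4M_\eps)$ on $U$.
In the second case $\varphi\ge1/4$ on $E^{M_\eps\eps}$, so $\Pi_\eps\varphi\ge1/(4M_\eps)$ on $U$.

Outside $D$ the integrand in (\ref{zero}) is nonpositive. It is at most $-1/(4M_\eps)$ if in addition $x\in U$ in the first case, or $y\in U$ in the second.
Together with Step 3 this gives
$$
\min\{\mu(U),\nu(U)\}-\pi(D)\le4CM_\eps\ell(\eps)^2/n .
$$
Letting $\eps\to0$ and using (\ref{small}), we find that $\mu(U)=0$ or $\nu(U)=0$. This contradicts the choice of $z$ and proves (ii).

To prove (i), suppose that $\mu\ne\nu$ belong to $\mathcal M$. By Step 1, the normalized measures $(\mu-\nu)^\pm$ also belong to $\mathcal M$,
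and their supports are invariant sets. These measures are mutually singular, so by (ii) their supports are disjoint.
For points $x$ and $y$ in the two supports we get $R(x)\cap R(y)=\emptyset$, contrary to the hypothesis.
\end{proof}

\begin{remark}\rm
If $b$ and $\Sigma$ are locally Lipschitz, the term $\Lambda$ can be dropped from $\Theta$. In that case $K$ can be taken to be a large constant,
so $M_\eps=M$ does not depend on $\eps$. Integrating the estimate of Theorem \ref{key} against $\mu$ and $\nu$ and letting $\eps\to0$,
we see that both measures charge every compact set $E\subset B$ with $|E|\ge|B|/3$. This is impossible for mutually singular measures.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
By the estimate with a Lyapunov function \cite[Theorem 2.3.2]{BKRS}, every probability solution satisfies $\int(LV)^-d\mu\le\sup(LV)^+$.
Hence $\mathcal M$ is the set of all probability solutions, and it is convex and weakly compact.

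We show that every invariant set $F$ carries a solution. It is preserved by all the mappings $h_a$, in particular by the forward local flows of $b_0$ and $\pm\sigma_k$.
Since $L=\sum_k\partial_{\sigma_k}^2+\partial_{b_0}$, for every $f\in C_0^\infty(\R^d)$ we have $L(V+f)\ge0$ at a minimum point of $V+f$ on $F$.
Let $\mathcal K_f$ be the set of probability measures $\mu$ on $F$ with $\int L(V+f)\,d\mu\ge0$.
It is weakly compact, because $LV\to-\infty$. For any $f_1,\ldots,f_j$ the minimax theorem gives
$$
\max_\mu\min_i\int L(V+f_i)\,d\mu=\min_{f\in{\rm conv}\{f_i\}}\max_FL(V+f)\ge0,
$$
where $\mu$ runs over the probability measures on $F$ that integrate $LV$.
So the sets $\mathcal K_f$ have the finite intersection property, and hence a common element $\mu$.
Replacing $f$ by $tf$, $t\in\R$, we see that $\int Lf\,d\mu=0$.

Let $\mu$ be an extreme point of $\mathcal M$, and suppose that the support of $\nu\in\mathcal M$ meets $\supp\mu$.
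By Theorem \ref{th1}(ii), the invariant measure $\mu\wedge\nu$ is nonzero, so it is a multiple of $\mu$.
Thus $\supp\mu\subset\supp\nu$, and $\mu=\nu$ if $\nu$ is also extreme. In view of the previous paragraph,
the supports of the extreme points are disjoint minimal sets. Conversely, the solutions carried by a minimal set form
a nonempty closed face of $\mathcal M$, which contains an extreme point. This gives a bijection between extreme points and minimal sets.

By Lemma \ref{deg} and the continuity of $h$, every point $z$ has a neighborhood $U$ such that all the sets $R(x)$, $x\in U$, contain a common ball.
So $U$ meets at most one minimal set. Every minimal set meets the compact set $\{LV\ge0\}$. Hence there are finitely many of them,
and the Krein--Milman theorem gives the description of $\mathcal M$.

If $N\ge2$, points of $F_1$ and $F_2$ have disjoint reachable sets. If $N=1$, the invariant sets $\overline{R(x)}$ and $\overline{R(y)}$
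both carry $\mu_1$, so they have a common point $z$. Then $R(x)$ and $R(y)$ both meet the corresponding neighborhood $U$, and hence contain a common ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We arrange that during each period of a clock one coordinate is doubled and then shifted by a value of a Cantor function.
A control can produce any shift, while the noise almost surely produces a dyadic rational one.

{\it Step 1: a moving Cantor set.} Let $\kappa_n=\ln(n+1)$. Until Step 4 we use only the properties $\kappa_0=0$,
$0<\kappa_{n+1}-\kappa_n\le1$ and $\kappa_n\le\ln(n+1)$. For $s\in[0,1]$ and $\kappa\ge0$ put
$$
m(s,\kappa)=\frac{e^{-2(1-s)\kappa}}{1+\kappa},\qquad \lambda_n(s)=2^{-n}m(s,\kappa_n).
$$
Since $-\partial_\kappa m=m\cdot\bigl(2(1-s)+(1+\kappa)^{-1}\bigr)>0$, we have
\begin{equation}\label{logd}
|\partial_s\ln m|\le2(1+\kappa),\qquad |\partial_s\ln(-\partial_\kappa m)|\le2(1+\kappa).
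\end{equation}
For each $s$ construct the symmetric Cantor set in $[0,1]$ whose $2^n$ intervals of level $n$ have length $\lambda_n(s)$, and repeat it with period $1$.
An interval of level $n$ consists of two intervals of level $n+1$ and a central gap of length
$$
\lambda_n(s)-2\lambda_{n+1}(s)=2^{-n}\int_{\kappa_n}^{\kappa_{n+1}}(-\partial_\kappa m)\,d\kappa .
$$

Let $H^n_s\colon\R\to\R$ be the increasing homeomorphism that maps the intervals of level $n$ at time $0$, and the gaps between them, affinely
onto the corresponding intervals and gaps at time $s$. Then $H_s^0$ is the identity. The difference $H_s^{n+1}-H_s^n$ is piecewise affine with nodes independent of $s$.
Its values at the nodes are $0$ and $\pm\bigl(\lambda_{n+1}(s)-\lambda_n(s)\lambda_{n+1}(0)/\lambda_n(0)\bigr)$.
So this difference and its first two derivatives in $s$ are $O((1+n)^22^{-n})$. Hence $H^n_s$ converges uniformly, together with these derivatives,
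to a mapping $H_s$, and $\partial_sH_s$, $\partial_s^2H_s$ are bounded.

The velocity field $\omega_n(s,\cdot)=\partial_sH_s^n\circ(H_s^n)^{-1}$ is piecewise affine. Its slope on each piece is the logarithmic derivative in $s$ of
the length of that piece. By (\ref{logd}), its Lipschitz constant is at most $2(1+\kappa_n)$.
The fields $\omega_{n+1}$ and $\omega_n$ differ only inside the intervals of level $n$, whose length is at most $2^{-n}$.
So $|\omega_{n+1}-\omega_n|\le4(1+\kappa_{n+1})2^{-n}$. Therefore $\omega_n$ converges uniformly to a bounded field $\omega$, which satisfies
$\partial_sH_s=\omega(s,H_s)$ and
\begin{equation}\label{mod}
|\omega(s,\xi)-\omega(s',\xi')|\le C(1+\kappa_n)2^{-n}\quad\hbox{if }|s-s'|+|\xi-\xi'|\le2^{-n}.
\end{equation}
For $s=s'$ this follows by comparison with $\omega_n$. The general case follows because the curves $s\mapsto H_s(\xi)$ pass through every point and
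have bounded velocity and acceleration. Thus $\omega$ has modulus $Cr\ell(r)$. In particular, $H_s$ is its unique flow and consists of homeomorphisms.

Let $g$ be the Cantor function of the set at time $s=1$: it is continuous, $g(0)=0$, it is constant on the gaps, and it increases by $2^{-n}$ on each interval of level $n$.
It lies within $2^{-n}$ of a piecewise affine function with Lipschitz constant $2^{-n}/\lambda_n(1)=1+\kappa_n$.
So $g$ also satisfies the estimate (\ref{mod}). Put $f=g\circ H_1$. Then
\begin{equation}\label{near}
|H_1(\eta)-\eta|\le1,\qquad |f(\eta)-\eta|\le1,\qquad f(\R)=\R .
\end{equation}
Outside the intervals of level $n$ at time $0$ the values of $f$ belong to $2^{-n}\mathbb Z$. Hence
\begin{equation}\label{dyad}
\bigl|\{\eta\in[0,1]\colon f(\eta)\notin2^{-n}\mathbb Z\}\bigr|\le m(0,\kappa_n)\le e^{-2\kappa_n}.
\end{equation}

{\it Step 2: the equation.} Write the points of $\R^5$ as $(\zeta,w,\xi,y)$, where $w\in\R^2$ has polar coordinates $(\rho,\vartheta)$, $0\le\vartheta<2\pi$.
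Put $w^\perp=(-w_2,w_1)$ and $\beta(\rho)=\rho(9-\rho^2)/(1+\rho^2)$. Choose smooth functions as follows:
$\gamma(\rho)$ is positive on $(2,4)$ and vanishes elsewhere; $\chi(\rho)$ equals $0$ for $\rho\le1/2$ and $1$ for $\rho\ge1$;
for $i=1,\ldots,4$ the function $\phi_i(\vartheta)\ge0$ has compact support in $(i,i+1)$ and integral $1$.
Let $s(\vartheta)=\int_0^\vartheta\phi_3$. We define $b$ as the drift of the system
\begin{equation}\label{sys}
\begin{aligned}
d\zeta&=-\zeta\,dt+\sqrt2\,dW,\\
\dot w&=w^\perp+\bigl(\beta(\rho)+\gamma(\rho)\zeta\bigr)w/\rho+(1-\chi(\rho))(\zeta,0),\\
\dot\xi&=\chi(\rho)\bigl[\phi_1(\vartheta)(\zeta-\xi\ln4)-\phi_2(\vartheta)y+\phi_3(\vartheta)\,\omega(s(\vartheta),\xi)\bigr],\\
\dot y&=\chi(\rho)\bigl[\phi_1(\vartheta)\,y\ln2+\phi_4(\vartheta)g(\xi)\bigr].
\end{aligned}
\end{equation}
Property (i) follows from Step 1. It implies that the solutions are global, unique and continuous in the initial point. So the process is Feller.

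Whatever the path $\zeta$ is, a trajectory cannot leave either of the regions $\{2\le\rho\le4\}$ and $\{2<\rho<4\}$, and there $\dot\vartheta=1$.
Start in this region with $\vartheta=0$, and let $(\xi_j,y_j)$ be the value of $(\xi,y)$ at time $2\pi j$.
During the $j$th revolution the pair $(\xi,y)$ undergoes four successive transformations:
$$
(\xi,y)\mapsto(\xi/4+Z_j,\,2y),\qquad \xi\mapsto\xi-y,\qquad \xi\mapsto H_1(\xi),\qquad y\mapsto y+g(\xi),
$$
where
$$
Z_j=\int_1^2\phi_1(t)\,4^{-\int_t^2\phi_1}\,\zeta\bigl(2\pi(j-1)+t\bigr)\,dt .
$$
Consequently,
\begin{equation}\label{rec}
\eta_j:=\tfrac14\xi_{j-1}-2y_{j-1}+Z_j,\qquad \xi_j=H_1(\eta_j),\qquad y_j=2y_{j-1}+f(\eta_j).
\end{equation}

{\it Step 3: controllability.} In the control system, $\zeta$ can follow any absolutely continuous path issuing from its initial value.
We show that from any initial point one can reach any point $(\zeta^*,w^*,\xi^*,y^*)$ with $2<\rho^*<4$ and $0<\vartheta^*<1$.

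If $w=0$, we move $w$ off the origin by making $\zeta$ nonzero. Next we bring $\zeta$ to zero, so quickly that $w$ remains nonzero, and keep it there.
Then $\rho\to3$, so we arrive at a point with $\vartheta=0$ and $2<\rho<4$. We count time from this moment.

The numbers $Z_1,Z_2$, and hence $\eta_1,\eta_2$, can be given arbitrary values. Take $\eta_2=H_1^{-1}(\xi^*)$, and use (\ref{near}) to choose $\eta_1$ with
$4y_0+2f(\eta_1)+f(\eta_2)=y^*$. After two revolutions we have $(\xi,y)=(\xi^*,y^*)$, and this pair does not move during the next time interval of length $\vartheta^*$.

On that interval, choose a smooth function $\rho(t)$ with values in $(2,4)$ and put $\zeta=(\dot\rho-\beta(\rho))/\gamma(\rho)$.
By prescribing $\rho$ and $\dot\rho$ at the two ends, we match the current values of $(\rho,\zeta)$ and arrive at $(\rho^*,\zeta^*)$. This proves (ii).

{\it Step 4: stationary solutions.} Let $p$ be an odd prime. Start (\ref{sys}) from $\zeta=\xi=0$, $w=(3,0)$, $y=1/p$.
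By (\ref{near}) and (\ref{rec}),
$$
\begin{pmatrix}\xi_j\\ y_j\end{pmatrix}=
\begin{pmatrix}1/4&-2\\ 1/4&0\end{pmatrix}
\begin{pmatrix}\xi_{j-1}\\ y_{j-1}\end{pmatrix}+O(1+|Z_j|).
$$
Both eigenvalues of this matrix have modulus $1/\sqrt2$. So the second moments of the process at the times $2\pi j$ are bounded.

Given the past up to time $2\pi(j-1)$, the variable $\eta_j$ is Gaussian with a fixed positive variance.
Hence its fractional part has a density bounded by a constant independent of $j$. Since $f(\eta+1)=f(\eta)+1$, estimate (\ref{dyad}) gives
\begin{equation}\label{prob}
\PP\bigl(f(\eta_j)\notin2^{-n}\mathbb Z\bigr)\le Ce^{-2\kappa_n}.
\end{equation}
By (\ref{rec}),
\begin{equation}\label{sum}
y_j=2^jy_0+\sum_{i=0}^{j-1}2^if(\eta_{j-i}).
\end{equation}
If $f(\eta_{j-i})\in2^{-n-i}\mathbb Z$ for all $i<j$, then $y_j$ belongs to the closed set
$$
Y_{p,n}=\{k/(2^np)\colon k\in\mathbb Z\setminus p\mathbb Z\}.
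$$
Therefore, for all $j$ and all $n\ge1$,
\begin{equation}\label{tail}
\PP(y_j\notin Y_{p,n})\le C\sum_{i\ge n}e^{-2\kappa_i}=C\sum_{i\ge n}\frac1{(i+1)^2}\le\frac Cn .
\end{equation}

Let $\nu_p$ be a weak limit point of the Ces\`aro means of the distributions of the process at the times $2\pi j$.
It is invariant for $P_{2\pi}$, has a finite second moment, and is concentrated on $\{\vartheta=0,\ 2\le\rho\le4\}$.
As the sets $Y_{p,n}$ are closed, (\ref{tail}) shows that $y\in Y_p:=\bigcup_nY_{p,n}$ almost everywhere with respect to $\nu_p$. The measure
$$
\mu_p=\frac1{2\pi}\int_0^{2\pi}\nu_pP_t\,dt
$$
is invariant for all $P_t$, so it solves (\ref{eq}). Its second moment is finite because $b$ has linear growth.

The coordinate $y$ does not move while $0\le\vartheta\le1$. Hence $y\in Y_p$ almost everywhere with respect to $\mu_p$ on the sector $\{0<\vartheta<1\}$.
The sets $Y_p$ are pairwise disjoint. So for $p\ne p'$ the measure $\mu_p\wedge\mu_{p'}$ vanishes on this sector.
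This measure is invariant, and therefore its projection to the variable $\vartheta$ is invariant under rotations. Thus $\mu_p\wedge\mu_{p'}=0$, which proves (iii).
\end{proof}

\begin{proof}[Verification of Example \ref{exsing}]
Repeat the construction with $\kappa_n=\ln(1+\ln(n+1))$. By (\ref{mod}), condition (H1) now holds. Step 3 is unchanged.
The convergence of the series in (\ref{tail}) was not used for the existence of an invariant measure with a finite second moment.
So by Theorem \ref{th1} the set $\mathcal M$, with $\Lambda(x)=C(1+|x|)$, consists of exactly one measure.

Since $\kappa_n\to\infty$, estimate (\ref{prob}) shows that all the numbers $f(\eta_j)$ are almost surely dyadic rationals.
Take two initial points with $w=(3,0)$ whose $y$-coordinates differ by a number that is not a dyadic rational.
By (\ref{sum}), the corresponding distributions are mutually singular at all the times $2\pi j$.
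The total variation distance between them does not increase with time, so they are mutually singular at every time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} L. Arnold, W. Kliemann, On unique ergodicity for degenerate diffusions, Stochastics 21 (1987), 41--61.

\bibitem{Be} H. Berbee, Chains with infinite connections: uniqueness and Markov representation, Probab. Theory Related Fields 76 (1987), 243--253.

\bibitem{BKRS} V.I. Bogachev, N.V. Krylov, M. R\"ockner, S.V. Shaposhnikov, Fokker--Planck--Kolmogorov equations, Amer. Math. Soc., Providence, 2015.

\bibitem{BRS} V.I. Bogachev, M. R\"ockner, S.V. Shaposhnikov, On the Ambrosio--Figalli--Trevisan superposition principle for probability solutions to Fokker--Planck--Kolmogorov equations, J. Dynam. Differential Equations 33 (2021), 715--739.

\bibitem{BSS} V.I. Bogachev, S.V. Shaposhnikov, D.V. Shatilovich, Doubling variables and uniqueness of probability solutions to degenerate stationary Kolmogorov equations, arXiv preprint, November 2025.

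\bibitem{CD} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{Da} A.M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, Appl. Math. Res. Express (2008), abm009.

\bibitem{Fe} H. Federer, Geometric measure theory, Springer, New York, 1969.

\bibitem{FH} P.K. Friz, M. Hairer, A course on rough paths, 2nd ed., Springer, Cham, 2020.

\bibitem{HM} M. Hairer, J.C. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, Ann. of Math. 164 (2006), 993--1032.

\bibitem{IW} N. Ikeda, S. Watanabe, Stochastic differential equations and diffusion processes, 2nd ed., North-Holland, Amsterdam, 1989.

\bibitem{JOP} A. Johansson, A. \"Oberg, M. Pollicott, Unique Bernoulli $g$-measures, J. Eur. Math. Soc. 14 (2012), 1599--1615.

\bibitem{Kl} W. Kliemann, Recurrence and invariant measures for degenerate diffusions, Ann. Probab. 15 (1987), 690--707.

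\bibitem{MNR} L. Mertz, V. Nersesyan, M. Rissel, Exponential mixing of constrained random dynamical systems via controllability conditions, arXiv:2403.16058.

\bibitem{Sh} A. Shirikyan, Controllability implies mixing. I. Convergence in the total variation metric, Russian Math. Surveys 72 (2017), 939--953.

\bibitem{Su} H.J. Sussmann, Some properties of vector field systems that are not altered by small perturbations, J. Differential Equations 20 (1976), 292--315.

\bibitem{Vi} C. Villani, Optimal transport: old and new, Springer, Berlin, 2009.

\bibitem{Zu} R. Z\"ust, Integration of H\"older forms and currents in snowflake spaces, Calc. Var. Partial Differential Equations 40 (2011), 99--124.

\end{thebibliography}

\end{document}
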